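\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eqdef}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Anc}{Anc}
\DeclareMathOperator{\cost}{cost}

\title{Agreement, at a Price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two Bayesians with a common prior cannot disagree forever, but how much must they say before they agree? \citet{Aaronson05} showed that $O(1/(\delta\varepsilon^2))$ bits bring their posteriors within $\varepsilon$ of each other with probability $1-\delta$, and left open whether more than $O(\log(1/\varepsilon))$ bits are ever needed. We prove that for every $\delta\le\varepsilon^2$ there is a prior on which every protocol, even a randomized one, needs
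\[
\Omega\Bigl(\min\Bigl\{\sqrt{\log(1/\delta)/\varepsilon},\ 1/\varepsilon\Bigr\}\Bigr)
\]
bits in expectation. In particular, agreeing with probability $1-2^{-1/\varepsilon}$ takes $\Omega(1/\varepsilon)$ bits, while $O(\varepsilon^{-2}\log(1/\varepsilon))$ bits always suffice. The obstacle is a timing friction: in our prior, one player knows everything except how up to date the other is. Up to a constant factor, no conversation brings the two close together more cheaply than announcing the exact time.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

{\raggedleft\small
\emph{``A man with a watch knows what time it is.\\ A man with two watches is never sure.''}

\footnotesize ---Segal's law

}

\section{Introduction}

The agreement theorem of \citet{Aumann76} says that players with a common prior whose posteriors are common knowledge have equal posteriors. Its relevance depends on whether players can get to such a state. \citet{GeanakoplosP82} showed that they can, by exchanging posteriors finitely many times. \citet{GonczarowskiM24} showed that this remains true under timing frictions, once common knowledge is defined so as not to require simultaneity. Uncertainty about time therefore does not prevent agreement. In this paper we show that it can make agreement expensive.

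Consider an agency that keeps a log of alerts. At the end of each day it may post an alert saying that the goods shipped on that day were faulty. At the end of each block of two days it may post an alert about both days, and likewise for blocks of four days, eight days, and so on, up to $2^D$ days. Player $\alpha$ bought a good on some morning, read the log as it then stood, and never looked at it again. Player $\beta$ has read the completed log, but does not know on which morning $\alpha$ stopped reading. They wish to agree on the probability that some alert covers $\alpha$'s purchase.

One solution is for $\alpha$ to announce the day, which takes $D$ bits, and for $\beta$ to look it up. This seems wasteful if the players only want to agree to within roughly $1/D$, since a probability can be stated to that precision in about $\log D$ bits. We prove that, if they want to be highly confident of agreeing, it is optimal up to a constant factor. This holds although the players are not asked to learn anything. They may agree on any number at all, as long as each reaches it by Bayes' rule.

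The general question was posed by \citet{Aaronson05}. Players \emph{$(\varepsilon,\delta)$-agree} if their posteriors differ by at most $\varepsilon$ with probability at least $1-\delta$. Aaronson proved that $O(1/(\delta\varepsilon^2))$ bits suffice for every prior. He also showed that the particular protocol in which the players exchange posteriors can take nearly $1/\varepsilon^2$ messages. For arbitrary protocols, however, he obtained only the lower bound $\Omega(\log(1/\varepsilon))$, which is the cost of naming the agreed value, and left its improvement open.

Our main result, Theorem~\ref{main}, is a lower bound for arbitrary protocols that grows with both the precision and the confidence. For $\delta\le\varepsilon^2$, the players need
\[
\Omega\Bigl(\min\Bigl\{\sqrt{\log(1/\delta)/\varepsilon},\ 1/\varepsilon\Bigr\}\Bigr)
\]
bits in expectation. This is exponentially larger than $\log(1/\varepsilon)$ throughout the range, and it reaches $\Omega(1/\varepsilon)$ at $\delta=2^{-1/\varepsilon}$. To place it in context, Section~\ref{upper} gives a protocol that uses $O(\varepsilon^{-2}\log(1/\varepsilon))$ bits at that confidence. We do not determine the exact exponent, and we do not settle the case of constant $\delta$.

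A lower bound for agreement must contend with the fact that the protocol defines its own correct answer. Each message changes the posteriors, so a well-designed conversation can steer them toward each other. We handle all such conversations by a betting interpretation. After any transcript, $\beta$'s messages have determined a distribution of the log, and $\alpha$'s messages have determined a \emph{stake} on each day, which depends only on earlier entries. The posterior of $\alpha$ is a forecast of whether her day will be covered. The posterior of $\beta$ is the stake-weighted average of the outcomes. Agreement thus requires that the forecasts almost never exceed the outcomes by more than an $\varepsilon$ fraction of the total stake.

We show that no way of choosing stakes achieves this after a short conversation. Such a conversation can make only $O(D^2)$ blocks unlikely to receive an alert. The days then split into $O(D^2)$ stretches, each exposed to a single alert that would cover all of it. At some point this exposure creates an excess of forecasts over outcomes. Later stakes can work the excess off, but only by an $O(\varepsilon)$ fraction per stretch. The players are therefore left disagreeing with probability about $\varepsilon e^{-O(\varepsilon D^2)}$ or more.

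\subsection{Further Related Literature}

The closest earlier work is \citet{Aaronson05}. Later papers ask when agreement implies accuracy \citep{FrongilloNW23} and how the Bayesian assumptions can be weakened \citep{CollinaGGR24}. \citet{Nayebi25} proves lower bounds for many players and many questions, which are logarithmic in $1/\varepsilon$. \citet{BedaywiEHR26} show that a protocol in which players exchange best actions can be slow to reach a lasting agreement. Our bound concerns a single event and two players, places no restriction on what they say, and does not require their agreement to last.

The tension between timing frictions and common knowledge was discovered by \citet{HalpernM90}. That rare states can undermine common knowledge is familiar from \citet{Rubinstein89}. Agreement theorems under approximate common knowledge are given by \citet{MondererS89} and, recently, by \citet{PawlowitschST26}.

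The information structure in which one player knows a prefix of the other's string is that of the augmented index problem \citep{MiltersenNSW98,JainN14}. There the players must recover an entry of the string, whereas here they need recover nothing. Proving a lower bound by showing that every likely transcript contains many errors is the corruption method \citep{Yao83,Razborov92}.

\section{Preliminaries}\label{prelims}

\subsection{Model}

\paragraph{Priors and Protocols}
There are two players, $\alpha$ and $\beta$. A \emph{prior} consists of a distribution over pairs $(x,y)$ of signals from finite sets, together with a function $f(x,y)\in[0,1]$. Player $\alpha$ observes $x$ and player $\beta$ observes $y$. In a \emph{protocol}, the players send bits to each other, using both public and private randomness. The public randomness and the bits sent so far determine whether the protocol has halted, and if not, who speaks next. The \emph{cost} of a protocol is the expected number of bits sent.

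The \emph{transcript} $\pi$ consists of the public randomness and the bits sent. We use the standard product property of protocols. Given the public randomness and the signals, the probability of each complete sequence of bits has the form
\begin{equation}\label{product}
g(x)\,h(y),\qquad 0\le g,h\le1,
\end{equation}
where $g$ collects the probabilities of $\alpha$'s bits and $h$ those of $\beta$'s bits.

\paragraph{Agreement}
The final posteriors are $a\eqdef\E[f\mid x,\pi]$ and $b\eqdef\E[f\mid y,\pi]$. (Conditioning also on a player's own private randomness does not change them.) A protocol achieves \emph{$(\varepsilon,\delta)$-agreement} if $\Pr(|a-b|>\varepsilon)\le\delta$. We write $\cost(\varepsilon,\delta)$ for the supremum, over priors, of the infimum cost of such a protocol. A lower bound on this quantity applies in particular to deterministic protocols of fixed length.

For a real number $r$ we write $r_+\eqdef\max\{r,0\}$ and $r_-\eqdef\max\{-r,0\}$.

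\subsection{The Alert Log}

Fix a positive integer $D$, and set
\[
\lambda\eqdef2^{-D},\qquad \eta\eqdef\frac1{32(D+1)}.
\]
Consider the complete binary tree of depth $D$. Its leaves, which we call \emph{days}, are numbered $1,\ldots,2^D$ from left to right. Let $\Anc(j)$ be the set of the $D+1$ nodes on the path from the root to day $j$, including $j$ itself. We order the nodes in post-order: the left subtree of a node, then its right subtree, then the node. The word \emph{precedes} always refers to this strict order.

\begin{definition}[Alert Log]
In the \emph{alert log of depth $D$}, each node $v$ carries an independent bit $y_v$ that equals $1$ (an \emph{alert}) with probability $\eta$. We denote the law of $y=(y_v)_v$ by $\mu$. A day $J$ is drawn uniformly and independently of $y$. Player $\beta$ observes $y$. Player $\alpha$ observes $J$ and the bits of all nodes that precede $J$. The function of interest is $f\eqdef f_J$, where
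\[
f_j\eqdef\max_{v\in\Anc(j)}y_v.
\]
\end{definition}

Let $\F_v$ be the $\sigma$-algebra generated by the bits of the nodes that precede $v$. We will use the following property of the order repeatedly:
\begin{equation}\label{order}
\text{for days $l<j$, each node in $\Anc(l)$ either precedes $j$ or lies in $\Anc(j)$.}
\end{equation}

\section{Agreeing without Knowing the Time}\label{lower}

In this section we state the lower bound and reduce it to an inequality about stakes, which we prove in Section~\ref{excess}.

\subsection{The Lower Bound}

\begin{theorem}[The Price of Agreement]\label{main}
There are constants $c_0,\varepsilon_0>0$ such that for every $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le\varepsilon^2$,
\[
\cost(\varepsilon,\delta)\ \ge\ c_0\min\Bigl\{\sqrt{\ln(1/\delta)/\varepsilon},\ 1/\varepsilon\Bigr\}.
\]
\end{theorem}

For example, a general upper bound of the form $O(\varepsilon^{-r}\log^{s}(1/\delta))$ is impossible unless $r\ge1/2$ and $r+s\ge1$. Theorem~\ref{main} follows from the next theorem. Recall that on the alert log, $D+1$ bits suffice for both players to learn $f$ exactly.

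\begin{theorem}[Short Conversations Leave Disagreement]\label{log-hard}
There are constants $C,D_0$ such that the following holds for every $D\ge D_0$ and $0<\varepsilon\le\eta/200$. On the alert log of depth $D$, every protocol of cost at most $D/128$ satisfies
\[
\Pr\bigl(|a-b|>\varepsilon\bigr)\ \ge\ \frac{\varepsilon}{88}\,e^{-C\varepsilon D^2}-2^{-D/2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $0<c\le1/12800$ with $Cc\le1/8$, and let
\[
D\eqdef\Bigl\lfloor c\min\Bigl\{\sqrt{\ln(1/\delta)/\varepsilon},\ 1/\varepsilon\Bigr\}\Bigr\rfloor.
\]
For small enough $\varepsilon_0$ we have $D\ge c/(2\sqrt\varepsilon)\ge D_0$. Also $\varepsilon(D+1)\le2c$, so $\varepsilon\le\eta/200$. The choice of $D$ gives both $C\varepsilon D^2\le D/8$ and $C\varepsilon D^2\le\frac14\ln(1/\delta)$. By the first of these,
\[
\varepsilon e^{-C\varepsilon D^2}\ge\frac{c^2}{4D^2}\,e^{-D/8},
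\]
and the ratio of $2^{-D/2}$ to this quantity tends to $0$ as $D$ grows. Hence, for small enough $\varepsilon_0$, every protocol of cost at most $D/128$ fails with probability at least
\[
\frac{\varepsilon}{100}\,e^{-C\varepsilon D^2}\ \ge\ \frac{\varepsilon}{100}\,\delta^{1/4}\ >\ \delta,
\]
where the last inequality holds because $\delta^{3/4}\le\varepsilon^{3/2}<\varepsilon/100$.
\end{proof}

\subsection{From Conversations to Stakes}

For the rest of this section and the next, $D$ is sufficiently large and $0<\varepsilon\le\eta/200$.

\begin{definition}[Betting System]
A \emph{betting system} is a distribution $Q$ of $y$ that satisfies $Q(y)\le2^D\mu(y)$ for every $y$, together with an $\F_j$-measurable \emph{stake} $w_j\in[0,\lambda]$ for each day $j$. The \emph{forecast} for day $j$ is $a_j\eqdef\E_Q[f_j\mid\F_j]$, and the \emph{total stake} is $W\eqdef\sum_jw_j\le1$.
\end{definition}

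Conditional probabilities under $Q$ are given arbitrary fixed values on histories of $Q$-probability zero. The following lemma is the heart of the paper.

\begin{lemma}[Unavoidable Excess]\label{key}
There is a constant $C$ such that every betting system in which $w_j=0$ whenever $a_j>1/2$ satisfies
\[
\E_Q\Bigl(\sum_jw_j(a_j-f_j-\varepsilon)\Bigr)_+\ \ge\ \varepsilon e^{-C\varepsilon D^2}\,\E_QW-CD^2\lambda.
\]
\end{lemma}

Some restriction on the forecasts is needed, since players who both know of an alert at the root do agree. To apply Lemma~\ref{key} we must therefore discard the days with high forecasts. A fixed cutoff would not do, because it could separate days whose forecasts all agree with $\beta$'s posterior. The next lemma provides a rule whose errors can all be charged to disagreement.

Given a betting system, set $b\eqdef\sum_jw_jf_j/W$ (and $b\eqdef0$ if $W=0$). Call day $j$ \emph{bad} if $|a_j-b|>\varepsilon$, and let $B$ be the total stake on bad days.

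\begin{lemma}[Selection]\label{selection}
For every betting system there are $\F_j$-measurable stakes $\tilde w_j\in\{0,w_j\}$, with $\tilde w_j=0$ whenever $a_j>1/2$, such that for every $y$,
\begin{align}
\sum_j\tilde w_j(a_j-f_j-\varepsilon)&\le11(B+\lambda),\label{sel-one}\\
\sum_{j:\,a_j\le1/4}w_j&\le\sum_j\tilde w_j+11(B+\lambda).\label{sel-two}
\end{align}
\end{lemma}

\begin{proof}
For $k\ge0$, let $s_k$ be the first day $j$ with $w_1+\cdots+w_j\ge2^k\lambda$, if there is one. This requires $k\le D$. Let $m_k$ be the smallest stake-weighted median of $a_1,\ldots,a_{s_k}$. Call $k$ a \emph{break} if $k=0$ or $|m_k-m_{k-1}|>2\varepsilon$. We \emph{keep} day $j$, setting $\tilde w_j=w_j$, if $a_j\le1/2$, there is a break $k$ with $s_k\le j$, and the largest such break has $m_k\le3/8$. Otherwise we set $\tilde w_j=0$. This decision is $\F_j$-measurable.

Fix $y$. Both inequalities are immediate if $W\le11(B+\lambda)$, so assume otherwise. In particular, $s_0$ exists. By the definition of a median,
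\begin{equation}\label{median}
|m_k-b|>\varepsilon\quad\Longrightarrow\quad B\ge2^{k-1}\lambda.
\end{equation}
Let $k^*$ be the largest $k$ for which $s_k$ exists, and let $\ell$ be the largest break. Since $4B<W<2^{k^*+1}\lambda$, \eqref{median} gives $|m_{k^*}-b|\le\varepsilon$. There are no breaks after $\ell$, so
\begin{equation}\label{drift}
|m_\ell-b|\le2\varepsilon D+\varepsilon\le\tfrac18-\varepsilon.
\end{equation}
The total stake on the days before $s_\ell$ is less than $2^\ell\lambda$, which is at most $4B+\lambda$. This is clear if $\ell=0$. If $\ell\ge1$, then one of $m_{\ell-1},m_\ell$ is more than $\varepsilon$ away from $b$, and \eqref{median} applies.

Suppose first that $m_\ell\le3/8$. By \eqref{drift}, every day with $a_j>1/2$ is bad. The total stake on the days that are not kept is therefore at most $5B+\lambda$, which gives \eqref{sel-two}. Moreover,
\[
\sum_jw_j(a_j-f_j-\varepsilon)=\sum_jw_j(a_j-b-\varepsilon)\le B,
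\]
and omitting day $j$ increases the left-hand side by at most $2w_j$. This gives \eqref{sel-one}.

Suppose instead that $m_\ell>3/8$. Then only days before $s_\ell$ are kept, which gives \eqref{sel-one}. By \eqref{drift}, every day with $a_j\le1/4$ is bad, which gives \eqref{sel-two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{log-hard}]
Call a transcript $\pi$ \emph{typical} if its probability given the public randomness is at least $2^{-D/8}$, and $\Pr(a\le1/4\mid\pi)\ge1/2$. We first show that the transcript is typical with probability at least $1/2$.

By Markov's inequality, more than $D/16$ bits are sent with probability at most $1/8$. For each value of the public randomness, at most $2^{D/16}$ complete sequences have length at most $D/16$. Those among them with probability below $2^{-D/8}$ thus have total probability at most $2^{-D/16}\le1/8$. Finally, $\E a=\E f\le(D+1)\eta=1/32$, so $\Pr(a>1/4)\le1/8$, and the second condition fails with probability at most $1/4$.

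Fix a typical transcript, with functions $g,h$ as in \eqref{product} and probability $p\ge2^{-D/8}$. Let $x_j(y)$ be the signal of $\alpha$ when $J=j$ and the log is $y$. Define
\[
Q(y)\eqdef\frac{\mu(y)h(y)}{\E_\mu h},\qquad w_j\eqdef\lambda\,g\bigl(x_j(y)\bigr).
\]
Since $p\le\E_\mu h\le1$, this is a betting system, and $\E_QW=p/\E_\mu h\ge2^{-D/8}$. Given the transcript, the probability of $(j,y)$ is $w_j(y)Q(y)/\E_QW$. Since $w_j$ is $\F_j$-measurable, the posterior of $\alpha$ is the forecast $a_J$. The posterior of $\beta$ is $\sum_jw_jf_j/W=b$. Writing $\varphi\eqdef\Pr(|a-b|>\varepsilon\mid\pi)$, we therefore have
\[
\E_QB=\varphi\,\E_QW,\qquad \E_Q\sum_{j:\,a_j\le1/4}w_j\ge\tfrac12\,\E_QW.
\]
Let $\theta\eqdef\varepsilon e^{-C\varepsilon D^2}\le1$. Applying Lemma~\ref{key} to the stakes of Lemma~\ref{selection} gives
\[
11(\varphi\,\E_QW+\lambda)\ \ge\ \theta\Bigl(\tfrac12\E_QW-11(\varphi\,\E_QW+\lambda)\Bigr)-CD^2\lambda.
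\]
As $\lambda/\E_QW\le2^{-7D/8}$, it follows that $\varphi\ge\theta/44-2^{-D/2}$ for large $D$. Averaging over transcripts completes the proof.
\end{proof}

\section{No Betting System Keeps Its Books Balanced}\label{excess}

This section proves Lemma~\ref{key}. We first divide the days into $O(D^2)$ segments, each exposed to one alert. We then show that an excess of forecasts over outcomes decays slowly from segment to segment, and that such an excess must arise.

\subsection{Anchors}

Fix $Q\le2^D\mu$. For a node $v$, let $q_v\eqdef Q(y_v=1\mid\F_v)$, and call $v$ \emph{muted} if $q_v<\eta/2$. Whether $v$ is muted may become known only after the stakes on the days below $v$ have been placed. The following definition anticipates it.

\begin{definition}[Flags and Anchors]
A node $v$ is \emph{flagged} on the first day $j$, if any, for which $v\in\Anc(j)$ and $Q(v\text{ is muted}\mid\F_j)\ge1/2$. The \emph{anchor} $u(j)$ of day $j$ is the node of $\Anc(j)$ closest to the root that has not been flagged on or before day $j$, if there is one.
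\end{definition}

The anchor $u(j)$ is $\F_j$-measurable, and it satisfies
\begin{equation}\label{exposed}
Q\bigl(u(j)\text{ is not muted}\mid\F_j\bigr)\ge\tfrac12,\qquad\text{so}\qquad Q\bigl(y_{u(j)}=1\mid\F_j\bigr)\ge\eta/4.
\end{equation}
Flags are never removed, so the days with a given anchor form an interval. Moreover, if days $l<j$ have different anchors, then
\begin{equation}\label{nesting}
\text{$u(l)$ either precedes $j$ or is a proper ancestor of $u(j)$.}
\end{equation}
Indeed, if $u(l)$ does not precede $j$, then it lies in $\Anc(j)$ by \eqref{order}, and all of its proper ancestors are flagged by day $l$.

Set $n_0\eqdef5000D^2$, $n\eqdef2n_0+1$, and $n_1\eqdef700D$. Call day $j$ \emph{eligible} if it has an anchor and at most $n_0$ nodes have been flagged on or before day $j$. Let $U$ be the set of anchors of eligible days. Each of these is the root or a child of a node flagged by the last eligible day, so $|U|\le n$. The event $\{v\in U\}$ is $\F_v$-measurable. Call day $j$ \emph{regular} if it is eligible and at most $n_1$ of the nodes of $U$ that precede $j$ carry an alert. Regularity of $j$ is $\F_j$-measurable.

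\begin{lemma}[Few Irregular Days]\label{regular}
Under $Q$, the expected number of days that are not regular is at most $n_0+1$.
\end{lemma}

\begin{proof}
We bound in turn the number of muted nodes, of flagged nodes, and of alerts in $U$.

Let $M$ be the number of muted nodes, and let $r_v\eqdef\sqrt{q_v\eta}+\sqrt{(1-q_v)(1-\eta)}\in(0,1]$. If $v$ is muted, then $r_v\le1-\frac12(\sqrt\eta-\sqrt{q_v})^2\le e^{-\eta/25}$. Conditioning on one bit at a time shows that $\sqrt{\mu(y)/Q(y)}\big/\prod_vr_v$ has expectation $1$ under $Q$. This variable is at least $2^{-D/2}e^{\eta M/25}$, so
\[
Q(M>50D/\eta)\le2^{D/2}e^{-2D}\le\lambda^2.
\]

Next, let $Y_v\eqdef1$ if $v$ is never flagged, $Y_v\eqdef2/3$ if $v$ is flagged and muted, and $Y_v\eqdef4/3$ if $v$ is flagged and not muted. The variable $Y_v$ is $\F_v$-measurable, and on the event that $v$ is flagged on day $j$ we have $\E_Q[Y_v\mid\F_j]\le1$. Each node precedes the entire subtree of every later node of the same depth. Hence the product of the $Y_v$ over the nodes of any one depth $d$ has expectation at most $1$. If $N_d$ and $M_d$ count the flagged and the muted nodes of depth $d$, this product is at least $(4/3)^{N_d}2^{-M_d}$. So $N_d\le3(M_d+2D)$ except with probability $\lambda^2$. Summing over $d$, except with probability $(D+2)\lambda^2$ the number of flagged nodes is at most
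\[
3\bigl(50D/\eta+2D(D+1)\bigr)=4806\,D(D+1)\le n_0.
\]

Finally, let $A\eqdef\sum_{v\in U}y_v$. Since $\{v\in U\}\in\F_v$, the product $\prod_{v\in U}\bigl(2^{y_v}/(1+\eta)\bigr)$ has expectation $1$ under $\mu$. Thus $\E_\mu2^A\le e^{\eta n}\le e^{313D}$, and
\[
Q(A>n_1)\le2^De^{313D}2^{-700D}\le\lambda^2.
\]

If at most $n_0$ nodes are flagged and $A\le n_1$, then the only irregular days are those without an anchor. Each of them is itself a flagged node, so there are at most $n_0$. The remaining event contributes at most $2^D(D+3)\lambda^2\le1$ to the expectation.
\end{proof}

\subsection{Segments}

Until the proof of Lemma~\ref{key} at the end of this section, we consider a betting system in which $w_j>0$ only if $j$ is regular and $a_j\le1/2$. For $1\le j\le2^D+1$, let
\[
S_j\eqdef\sum_{l<j}w_l(a_l-f_l),\qquad X_j\eqdef\sum_{l<j}w_l(a_l-f_l-\varepsilon).
\]
By \eqref{order}, for each day $j$ these sums depend only on the bits that precede $j$ and the bits in $\Anc(j)$, and they are nonincreasing in the latter. Let $\bar S_j$ and $\bar X_j$ be their values when all bits in $\Anc(j)$ are set to $0$. Then $\bar X_j$ is $\F_j$-measurable, and
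\begin{equation}\label{monotone}
X_j\le\bar X_j,\quad\text{with equality if }f_j=0.
\end{equation}

Group the days of positive stake into \emph{segments} according to their anchors, and number the segments from left to right. There are at most $n$ of them. Let segment $i$ have first day $t_i$, anchor $u_i$, and total stake $W_i$. If there is no $i$th segment, set $t_i\eqdef2^D+1$ and $W_i\eqdef0$. Each $t_i$ is a stopping time, and whether day $j$ belongs to segment $i$ is $\F_j$-measurable. Note that $X_{t_1}=0$, and that $X_{t_{n+1}}$ is the sum that appears in Lemma~\ref{key}.

We record two consequences of \eqref{monotone}, both on the event that segment $i$ exists. Since $a_{t_i}\le1/2$,
\begin{equation}\label{half}
(\bar X_{t_i})_+\le2\,\E_Q\bigl[(X_{t_i})_+\mid\F_{t_i}\bigr].
\end{equation}
Also, an alert at $u_i$ covers every day of segment $i$. Hence, for $t_i\le j\le t_{i+1}$,
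\begin{equation}\label{cover}
y_{u_i}=1\quad\Longrightarrow\quad X_j\le\bar X_{t_i}-\tfrac12\sum_{t_i\le l<j}w_l.
\end{equation}
Statements \eqref{monotone}--\eqref{cover} hold equally with $S$ in place of $X$.

We will stop the sums at a random segment, for which we need additional randomness. Let $\kappa\eqdef48\varepsilon$, so that $2\kappa/\eta\le1/2$. Given $y$, draw independent bits $z_v$ as follows. If $v$ is muted or $y_v=0$, then $z_v=0$. Otherwise, $z_v=1$ with probability $\kappa/q_v\le2\kappa/\eta$. Independently of everything else, draw bits $c_1,\ldots,c_n$, each equal to $1$ with probability $\kappa$. We write $\Pr$ and $\E$ for probability and expectation in this extension of $Q$.

Let $\HH_v$ be generated by $\F_v$, by the bits $z_u$ for all $u$ that precede $v$, and by $c_1,\ldots,c_n$. (At time $2^D+1$, everything is known.) Given $\F_v$, the added variables are independent of $y$. Conditioning a function of $y$ on $\HH_v$ is thus the same as conditioning it on $\F_v$. Furthermore,
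\begin{equation}\label{thinning}
\Pr(z_v=1\mid\HH_v)=\kappa\cdot\one[v\text{ is not muted}].
\end{equation}

\subsection{An Excess Persists}

\begin{lemma}[Persistence]\label{persistence}
For every $1\le i\le n$ and every event $G\in\HH_{t_i}$,
\[
\E\bigl[(X_{t_{i+1}})_+\one_G\bigr]\ \ge\ (1-4\varepsilon)\,\E\bigl[(X_{t_i})_+\one_G\bigr]-\varepsilon\lambda.
\]
\end{lemma}

\begin{proof}
Let $j$ be a day of segment $i$, and let $\Delta_j\eqdef\E[(X_{j+1})_+-(X_j)_+\mid\HH_j]$. By convexity,
\[
(X_{j+1})_+-(X_j)_+\ge w_j(a_j-f_j-\varepsilon)\,\one[X_j>0].
\]
If $\bar X_j\le0$, the right-hand side vanishes, so $\Delta_j\ge0$. If $\bar X_j>0$, then $X_j\le0$ implies $f_j=1$, by \eqref{monotone}. Since $a_j-f_j$ has conditional expectation $0$, in this case
\[
\E\bigl[(a_j-f_j)\one[X_j>0]\bigm|\HH_j\bigr]=(1-a_j)\Pr(X_j\le0\mid\HH_j),
\]
and therefore
\begin{equation}\label{step}
\Delta_j\ge w_j\Bigl(\tfrac12\Pr(X_j\le0\mid\HH_j)-\varepsilon\Bigr).
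\end{equation}
In both cases, $\Delta_j\ge-\varepsilon w_j$.

Call $j$ \emph{early} if $\sum_{t_i\le l<j}w_l<2(\bar X_{t_i})_+$. If $j$ is not early, then by \eqref{cover} an alert at $u_i$ implies $X_j\le0$. By \eqref{exposed}, the right-hand side of \eqref{step} is then at least $w_j(\eta/8-\varepsilon)\ge0$. So $\Delta_j\ge0$ unless $j$ is early.

The early days of segment $i$ have total stake at most $2(\bar X_{t_i})_++\lambda$. The sum of $\Delta_j$ over the segment is thus at least $-2\varepsilon(\bar X_{t_i})_+-\varepsilon\lambda$. The event that $G$ holds and $j$ belongs to segment $i$ is $\HH_j$-measurable. Taking expectations on $G$ and using \eqref{half} gives the claim.
\end{proof}

\subsection{An Excess Arises}

Say that segment $i$ is \emph{reached} if it exists, $c_1=\cdots=c_{i-1}=0$, and $z_{u_k}=0$ for every $k<i$ such that $u_k$ precedes $t_i$. Say that it is \emph{played} if it is reached and $c_i=0$. Denote these events by $R_i$ and $P_i$. Both belong to $\HH_{t_i}$, and $R_{i+1}\subseteq P_i\subseteq R_i$. Let $I\in\{1,\ldots,n+1\}$ be the first index that is not played. Define
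\[
S^*\eqdef S_{t_I},\qquad W^*\eqdef\sum_{i=1}^n\one_{P_i}W_i,\qquad\text{so that}\qquad X_{t_I}=S^*-\varepsilon W^*.
\]

\begin{lemma}[Emergence]\label{emergence}
We have $\E(X_{t_I})_+\ge\varepsilon\,\E W^*$ and $\E W^*\ge e^{-2\kappa n-4\kappa n_1/\eta}\,\E W$.
\end{lemma}

\begin{proof}
For a segment $i$, let $Z_i$ be the indicator of the event that $z_{u_i}=1$ and $z_v=0$ for every proper ancestor $v$ of $u_i$.

Suppose that segments $i<k$ are both played and that $z_{u_i}=1$. Since $k$ is reached, $u_i$ does not precede $t_k$. By \eqref{nesting}, $u_i$ is a proper ancestor of $u_k$. This has two consequences. First, $Z_k=0$, so at most one played segment $i$ has $Z_i=1$. Second, the alert at $u_i$ covers every day of segment $k$, so that segment makes a nonpositive contribution to $S^*$. Together with \eqref{cover}, this shows that $S^*\le\bar S_{t_i}-W_i/2$ whenever $i$ is played and $Z_i=1$. We obtain
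\begin{equation}\label{negative}
(S^*)_-\ \ge\ \sum_{i=1}^n\one_{P_i}Z_i\Bigl(\tfrac12W_i-(\bar S_{t_i})_+\Bigr).
\end{equation}

For a day $j$ of segment $i$, \eqref{exposed} and \eqref{thinning} give
\[
\kappa\ \ge\ \Pr(Z_i=1\mid\HH_j)\ \ge\ \frac\kappa2(1-\kappa)^D\ \ge\ \frac\kappa4,
\]
where we used that the proper ancestors of $u_i$ come after $u_i$ in the order. We apply the lower bound to each stake in $W_i$, and the upper bound at $j=t_i$. Taking expectations in \eqref{negative} and using \eqref{half},
\[
\E(S^*)_-\ \ge\ \frac\kappa8\,\E W^*-2\kappa\sum_{i=1}^n\E\bigl[\one_{R_i}(S_{t_i})_+\bigr].
\]
The bit $c_i$ is independent of $(\one_{R_i},S_{t_i})$, and $I=i$ on the event $R_i\cap\{c_i=1\}$. Hence $\kappa\,\E[\one_{R_i}(S_{t_i})_+]\le\E[(S^*)_+\one[I=i]]$, and so
\[
\E(S^*)_-\ge\frac\kappa8\,\E W^*-2\,\E(S^*)_+.
\]
Whether day $j$ belongs to a played segment is $\HH_j$-measurable, so $\E S^*=0$, that is, $\E(S^*)_-=\E(S^*)_+$. It follows that $\E(S^*)_+\ge\frac{\kappa}{24}\E W^*=2\varepsilon\,\E W^*$. Since $(X_{t_I})_+\ge(S^*)_+-\varepsilon W^*$, the first claim follows.

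For the second claim, fix $y$ and a segment $i$. Day $t_i$ is regular, so at most $n_1$ of the anchors $u_k$ that precede it carry an alert. Therefore
\[
\Pr(P_i\mid y)\ \ge\ (1-\kappa)^n(1-2\kappa/\eta)^{n_1}\ \ge\ e^{-2\kappa n-4\kappa n_1/\eta}.
\]
Multiplying by $W_i$, summing over $i$, and averaging over $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Suppose first that all irregular days have stake $0$. Let $V_i\eqdef\E[(X_{t_i})_+\one[I\le i]]$. Since $\{I\le i\}\in\HH_{t_i}$, Lemma~\ref{persistence} gives
\[
V_{i+1}\ \ge\ (1-4\varepsilon)V_i-\varepsilon\lambda+\E\bigl[(X_{t_I})_+\one[I=i+1]\bigr].
\]
Iterating this inequality and applying Lemma~\ref{emergence},
\begin{align*}
\E(X_{t_{n+1}})_+=V_{n+1}&\ge(1-4\varepsilon)^n\,\E(X_{t_I})_+-n\varepsilon\lambda\\
&\ge\varepsilon\,e^{-8\varepsilon n-2\kappa n-4\kappa n_1/\eta}\,\E W-n\varepsilon\lambda.
\end{align*}
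Since $\kappa=48\varepsilon$, and $n$ and $n_1/\eta$ are both $O(D^2)$, this is the required inequality.

In general, set the stakes of the irregular days to $0$. The result is again a betting system. By Lemma~\ref{regular}, this lowers $\E_QW$ by at most $(n_0+1)\lambda$, and changes the left-hand side of the required inequality by at most twice that amount. Both changes are absorbed in the term $CD^2\lambda$.
\end{proof}

\section{Getting to Common Knowledge of Agreement}\label{upper}

Aaronson's upper bound grows like $1/\delta$, so it does not indicate how far Theorem~\ref{main} is from optimal when $\delta$ is small. This section supplies an upper bound for comparison. It combines his variance argument with an iterated deletion of signals, in the manner of \citet{Rubinstein89}. We also use the following result \citep{Nisan93,FeigeRPU94}: with public randomness, two players can determine which of their $m$-bit integers is smaller, with error probability at most $\gamma$ on every input, using $O(\log(m/\gamma))$ bits.

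\begin{theorem}[Agreeing with High Confidence]\label{protocol}
Let $0<\varepsilon\le1/2$.
\begin{enumerate}
\item For every $0<\delta<1$, we have $\cost(\varepsilon,\delta)=O\bigl(\varepsilon^{-2}(\log(1/\varepsilon)+\log\log(4/\delta))\bigr)$.
\item If each player has at most $K$ possible signals, then there is a protocol of cost $O\bigl(\varepsilon^{-2}(\log(1/\varepsilon)+\log\log(4K))\bigr)$ in which $|a-b|\le\varepsilon$ whenever the players halt.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau\eqdef\delta\varepsilon^2/68$ for the first part, and $\tau\eqdef0$ for the second. The protocol runs in phases. At the start of a phase, let $\rho$ be the distribution of the signals given the transcript so far, and let $v\eqdef\E_\rho f$.

Both players carry out the following computation, which requires no communication. Initially all signals survive. Call a surviving signal \emph{high} if, in $\rho$ restricted to the surviving pairs, it has positive mass and the conditional expectation of $f$ given it exceeds $v+\varepsilon/2$. Define \emph{low} signals analogously, using $v-\varepsilon/2$. If the surviving pairs in which a given player's signal is high have $\rho$-mass greater than $\tau$, delete all of that player's high signals, and similarly for low signals. Perform such deletions one at a time, in a fixed order of priority and recomputing after each, until none is possible. The number $T$ of deletions is at most $2K$, and at most $1/\tau$ if $\tau>0$.

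Each player now announces whether her signal survived. If both did, the players halt. Otherwise they compare their deletion times, counting survival as time $T+1$, with error probability at most $\varepsilon/16$. The player found to be earlier announces $\hat s=1$ if her signal was deleted as high, and $\hat s=-1$ otherwise. The next phase then begins. A phase costs $O(\log(1/\varepsilon)+\log\log(T+4))$ bits.

Let $p$ be the probability of halting in this phase. Let $s=\pm1$ be the direction of the first deletion that removed one of the two signals, and set $s=\hat s=0$ if the players halt. The pairs first affected by a deletion of high signals have conditional mean of $f$ above $v+\varepsilon/2$, and symmetrically for low signals. Thus $\E_\rho[s(f-v)]\ge(1-p)\varepsilon/2$. If $p\le1/2$, it follows that $\E[\hat s(f-v)]\ge\varepsilon/4-\varepsilon/8=\varepsilon/8$. Let $v'$ be the expectation of $f$ given the transcript at the end of the phase. Since $\hat s$ is determined by that transcript, $\E(v'-v)^2\ge\varepsilon^2/64$ in this case. In every phase, therefore,
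\[
2p+64\varepsilon^{-2}\,\E(v'-v)^2\ge1.
\]
The successive values of $v$ form a martingale in $[0,1]$, whose expected squared increments sum to at most $1/4$. Summing over phases shows that the expected number of phases is at most $2+16/\varepsilon^2\le17/\varepsilon^2$. This gives the stated costs.

When the players halt, their posteriors are the conditional expectations in $\rho$ restricted to the surviving pairs. Both lie within $\varepsilon/2$ of $v$ unless one of the signals is high or low. In any phase, the probability of halting with such a signal is at most $4\tau$. The overall probability of disagreement is thus at most $68\tau/\varepsilon^2$, as required. For $\tau=0$, no high or low signal survives at all.
\end{proof}

This protocol does not rely on a clock. Suppose that bits arrive in order after finite delays, that each player speaks as soon as her turn comes, and that the delays and clocks are independent of the signals and of the protocol's randomness. Then the posteriors at halting are unchanged. The local events ``$\alpha$ halts'' and ``$\beta$ halts'' occur in the same histories, though possibly at different times. The co-occurrence theorem of \citet{GonczarowskiM24} states that any fact that holds throughout all such histories is common knowledge, in their sense, between the players as these events occur. In the second part of Theorem~\ref{protocol}, it is therefore common knowledge between $\alpha$ as she halts and $\beta$ as she halts that their posteriors are within $\varepsilon$ of each other.

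\section{Discussion}

Reaching agreement can require exponentially more communication than stating what was agreed. This happens even when one player's information is simply an outdated copy of the other's, together with its date. At confidence $1-2^{-1/\varepsilon}$, Theorems~\ref{main} and~\ref{protocol} give
\[
\Omega(\varepsilon^{-1})\ \le\ \cost\bigl(\varepsilon,2^{-1/\varepsilon}\bigr)\ \le\ O\bigl(\varepsilon^{-2}\log(1/\varepsilon)\bigr).
\]

Two questions remain. The first is the exponent in this regime. Our proof uses, through \eqref{monotone}, the fact that an alert settles the outcome of every day that it covers. Alerts must then be as rare as $1/D$, which is why the bound stops at $1/\varepsilon$. A stronger lower bound appears to need a different mechanism.

The second is the case of constant $\delta$, about which Theorem~\ref{main} says nothing. The disagreement that our proof finds may be confined to rare logs. We do not know whether players who tolerate a fixed probability of failure can always agree using a number of bits that is polylogarithmic in $1/\varepsilon$.

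\end{document}
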